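\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\P}{\mathbf P}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\F}{\mathbf F}
\newcommand{\G}{\mathbf G}
\newcommand{\ms}[1]{\mathcal #1}
\newcommand{\HH}{\operatorname{H}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\rank}{rank}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{example}[lem]{Example}
\newtheorem{notation}[lem]{Notation}
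\theoremstyle{remark}
\newtheorem{question}[lem]{Question}
\numberwithin{equation}{lem}

\title[Perfect points by Frobenius descent]{Frobenius descent and perfect points on elliptic supersingular K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bragg and Lieblich proved that on a very general supersingular K3 surface of Artin invariant $8$, $9$, or $10$ in characteristic at least $5$, an elliptic fibration with a purely inseparable multisection has a section. We give a short proof, which bounds the field of definition of the surface by descent along Frobenius. It needs no Brauer groups of surfaces, no twistor lines, and no enumeration of singular fibers. It applies to every Artin invariant except $2$, where the statement is false.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

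Throughout, $k$ is an algebraically closed field of characteristic $p\geq5$, and $K=k(t)$. This note concerns a problem considered by Bragg and Lieblich \cite{BL22}.

\begin{question}
Let $C/K$ be the generic fiber of an elliptic K3 surface. Can $C$ acquire a point over a purely inseparable extension of $K$ without having one over $K$?
\end{question}

Finiteness theorems for purely inseparable points were proved by Kim for curves \cite{Kim}, by R\"ossler for abelian varieties \cite{Rossler}, and by Yuan for their torsors \cite{Yuan}. For supersingular K3 surfaces we prove the following.

\begin{thm}\label{thm:main}
Let $X$ be a very general supersingular K3 surface of Artin invariant $\sigma\neq2$. Then every elliptic fibration $X\to\P^1$ has a purely inseparable multisection if and only if it has a section.
\end{thm}

The cases $\sigma=8,9,10$ are the main theorem of \cite{BL22}. Example \ref{ex:two} shows that $\sigma=2$ must be excluded. When $\sigma=10$, sections never exist \cite[Proposition 13.1]{EvdG}, so we also recover the corollary drawn in \cite{BL22}.

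\begin{cor}
The elliptic fibrations on a very general supersingular K3 surface of Artin invariant $10$ have no purely inseparable multisections.
\end{cor}

\subsection{The idea}
Let $\tau(X)$ be the number of transcendental parameters needed to define $X$. It is at most $\sigma-1$, with equality when $X$ is very general (Section \ref{sec:defs}). Suppose that $\sigma\geq3$ and that $X\to\P^1$ has a purely inseparable multisection but no section. Let $J\to\P^1$ be the Jacobian fibration and $E$ its generic fiber. The surface $J$ has smaller Artin invariant than $X$, so $\tau(J)\leq\sigma-2$.

The generic point of the multisection is a torsor under the kernel $G$ of a power of Frobenius on $E$, and this torsor determines $X$. In Section \ref{sec:descent} we count such torsors on a cover $D$ of $\P^1$ over which $G$ becomes constant. There are two cases.
\begin{enumerate}
\item If $E$ is ordinary, then $G$ becomes $\mu_q$, and Kummer theory leaves finitely many torsors. Hence $\tau(X)\leq\tau(J)\leq\sigma-2$.
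\item If $E$ is supersingular, then the torsors are homomorphisms into $\Pic_D$ and depend on at most one parameter. But now $J$ is isotrivial, which costs it a parameter (Section \ref{sec:jacobian}). Hence $\tau(X)\leq\tau(J)+1\leq\sigma-2$.
\end{enumerate}
Either way $X$ is not very general (Section \ref{sec:very general}). This replaces the Frobenius splitting criterion of \cite{BL22}, its codimension estimates in the moduli of Weierstrass data, and its table of fiber configurations. It also dispenses with the Artin--Tate isomorphism and the twistor families of \cite{BL18}.

Several of the ideas have appeared before. Fixing the Jacobian while the torsor varies is the strategy of \cite{BL22}, which also uses non-symplectic automorphisms to control isotrivial fibrations. The closest precedent for case (1) is a recent preprint of Zou \cite{Zou}. Working with twistor lines, he shows that the geometric generic Artin--Tate twist of $J$ has no purely inseparable multisection if $E$ is ordinary. Proposition \ref{prop:ordinary} is a finiteness form of that statement, and we claim no priority for it. Its proof is the classical descent along an isogeny, carried out for Frobenius by Voloch \cite{Voloch} and Ulmer \cite{Ulmer}. The one-parameter bound in case (2) can also be deduced from Artin's computation of $\Br(J)$ \cite{Artin}. Lemma \ref{lem:jacobian} is Keum's formula \cite{Keum} in characteristic $p$ (compare \cite{BL18}), and Lemma \ref{lem:aut} is the generic case of a theorem of Jang \cite[Theorem 3.1]{Jang}. We prove all four statements directly. What this note adds is the argument by fields of definition, the elementary treatment of case (2), and the exact range of Artin invariants.

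\subsection{Relation to the Artin conjecture}
Liedtke's approach to the unirationality of supersingular K3 surfaces \cite{Liedtke} used purely inseparable multisections to pass from each Artin invariant to the next, and it was refuted in \cite{BL22}. Theorem \ref{thm:main} and Example \ref{ex:two} show that, for very general surfaces, these multisections exist only in the step from $1$ to $2$. Zou \cite{Zou} uses separable multisections instead to prove unirationality for $\sigma\leq9$.

\section{Definitions and notation}\label{sec:defs}

An \emph{elliptic fibration} on a smooth projective surface $X$ is a morphism $f:X\to\P^1$ whose generic fiber $C$ is a smooth curve of genus $1$. A \emph{purely inseparable multisection} is an integral curve in $X$ that dominates $\P^1$ and has function field purely inseparable over $K$. One of degree $q$ gives a point of $C(K^{1/q})$, and those of degree $1$ are the sections.

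The curve $C$ is a torsor under $E=\Pic^0_{C/K}$. The \emph{Jacobian} of $f$ is the relatively minimal model $J\to\P^1$ of $E$. We call an $E$-torsor \emph{locally trivial} if its relatively minimal model has sections \'etale locally on $\P^1$. That model is then \'etale locally isomorphic to $J$. Cohomology of group schemes is taken in the fppf topology.

If $X$ is a K3 surface, then the fiber class is primitive, every fiber has a component of multiplicity one, and $J$ is a K3 surface \cite[Chapter 2, Remark 3.13, and Chapter 11, \S\S1, 4]{Huy}. In particular, $C$ is locally trivial.

A K3 surface $X$ is \emph{supersingular} if $N=\NS(X)$ has rank $22$. Then $\disc N=-p^{2\sigma}$, where $\sigma=\sigma(X)\in\{1,\dots,10\}$ is the \emph{Artin invariant} \cite{Artin}. Let $V\subset N/pN$ be the radical of the intersection form modulo $p$, equipped with the form $(x\cdot y)/p$ modulo $p$. The \emph{period} of $X$ is
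\[
P_X=\ker\bigl(c_1:N\otimes k\to\HH^2_{\mathrm{dR}}(X/k)\bigr).
\]
Let $\varphi$ be the map $1\otimes\mathrm{Frobenius}$ on $V\otimes k$. A subspace $P\subset V\otimes k$ is \emph{characteristic} if it is totally isotropic of half the dimension and has codimension $1$ in $P+\varphi P$. We use the standard description of the moduli space.

\begin{thm}[Ogus {\cite[\S\S3--5]{Ogus79}, \cite[\S\S1--2]{Ogus83}}]\label{thm:ogus}
\leavevmode
\begin{enumerate}
\item The quadratic space $V=pN^\vee/pN$ is nondegenerate and non-split of dimension $2\sigma$, and $P_X$ is a characteristic subspace of $V\otimes k$.
\item For any nondegenerate non-split quadratic space $V$ of dimension $2\sigma\geq2$ over $\F_p$, the characteristic subspaces are parametrized by an irreducible closed $\F_p$-subscheme $M_V$ of the Grassmannian, of dimension $\sigma-1$. Some of them contain no nonzero vector of $V$.
\item The K3 surfaces marked by $N$ are represented by an algebraic space over $\F_p$, and $X\mapsto\varphi^{-1}P_X$ defines an \'etale morphism from this space to $M_V$.
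\end{enumerate}
\end{thm}

\begin{defn}
Let $\tau(X)\leq\sigma-1$ be the transcendence degree over $\F_p$ of the residue field of $M_V$ at $P_X$. We call $X$ \emph{generic} if $\tau(X)=\sigma-1$, that is, if $P_X$ lies over the generic point of $M_V$.
\end{defn}

The $\F_p$-scheme $M_V$ has only countably many closed subsets, so a very general surface of Artin invariant $\sigma$ is generic. By (3), $X$ can be defined over the algebraic closure of the residue field at $P_X$. Conversely, if $X$ is defined over an algebraically closed subfield of $k$, then so is $P_X$. Thus \emph{$\tau(X)$ is the least transcendence degree of an algebraically closed subfield of $k$ over which $X$ can be defined}.

\section{Descent along Frobenius}\label{sec:descent}

In this section we count the locally trivial torsors that have a purely inseparable point. Fix an elliptic curve $E/K$ and a power $q>1$ of $p$. Let $G$ be the kernel of the relative Frobenius $E\to E^{(q)}$.

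\begin{lem}\label{lem:descent}
Let $L/K$ be a finite separable extension and $U$ a smooth curve over $k$ with function field $L$. Suppose that $E_L$ extends to an elliptic curve $\ms E\to U$, and put $\ms G=\ker(\ms E\to\ms E^{(q)})$.
\begin{enumerate}
\item The restriction maps $\HH^1(K,G)\to\HH^1(L,G)$ and $\HH^1(U,\ms G)\to\HH^1(L,G)$ are injective.
\item If $C$ is a locally trivial $E$-torsor with a $K^{1/q}$-point, then $[C]\in\HH^1(K,E)$ is the image of a class $\xi\in\HH^1(K,G)$ such that $\xi_L$ lies in $\HH^1(U,\ms G)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A $G$-torsor is a finite $K$-scheme with one geometric point, so its residue field is purely inseparable over $K$. If it has an $L$-point, it therefore has a $K$-point. A $\ms G$-torsor is finite over the normal curve $U$, so any $L$-point extends to a section.

(2) The $q$th power map $K^{1/q}\to K$ is an isomorphism of fields, and it turns a $K^{1/q}$-point of $C$ into a $K$-point $x$ of $C^{(q)}$. The relative Frobenius $C\to C^{(q)}$ is the quotient by $G$. Its fiber over $x$ is thus a $G$-torsor embedded equivariantly in $C$, and the class $\xi$ of this fiber maps to $[C]$.

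By local triviality, the minimal model $\ms C\to U$ of $C_L$ is \'etale locally isomorphic to $\ms E$, compatibly with the action on generic fibers. Hence it is an $\ms E$-torsor. By properness $x$ extends to a section of $\ms C^{(q)}\to U$. The preimage of this section in $\ms C$ is a $\ms G$-torsor extending $\xi_L$.
\end{proof}

\begin{prop}\label{prop:ordinary}
If $E$ is ordinary, then only finitely many locally trivial $E$-torsors have a $K^{1/q}$-point.
\end{prop}

\begin{proof}
The Cartier dual of $G$ is \'etale and geometrically cyclic, so $G_L\cong\mu_q$ for some finite separable $L/K$. Choose $U$ as in Lemma \ref{lem:descent}, small enough that $\ms G\cong\mu_q$. By the lemma, it suffices to show that $\HH^1(U,\mu_q)$ is finite. The Kummer sequence gives
\[
0\to\ms O(U)^\times/(\ms O(U)^\times)^q\to\HH^1(U,\mu_q)\to\Pic(U)[q]\to0 .
\]
The left term is finite because $\ms O(U)^\times/k^\times$ is finitely generated and $k^\times$ is divisible. The right term is finite because $\Pic(U)$ is the quotient of the Picard group of a smooth projective curve by a finitely generated subgroup.
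\end{proof}

When $E$ is supersingular, we can take $U$ to be projective.

\begin{notation}\label{not:isotrivial}
Suppose that $E$ is supersingular and that its minimal model $J$ is a K3 surface. Then $j(E)=j(A)$ for a supersingular elliptic curve $A$ defined over $\overline\F_p$. As $p\geq5$, the group $\Aut(A)$ is cyclic of order $2$, $4$, or $6$ and acts faithfully on $\Lie A$. The curve $E$ is the twist of $A$ by a homomorphism $\Gal(K^{\mathrm{sep}}/K)\to\Aut(A)$. Let $\Gamma$ be its image, $L/K$ the corresponding $\Gamma$-extension, and $D$ the smooth projective curve with function field $L$. Then $E_L=A_L$, and $J$ is birational to the quotient $(D\times A)/\Gamma$ by the diagonal action.

This quotient has tame cyclic quotient singularities, which are rational. The K\"unneth formula and the canonical isomorphism $\Lie A=\HH^1(A,\ms O)$ therefore give
\begin{equation}\label{eq:pg}
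\bigl(\HH^1(D,\ms O)\otimes\Lie A\bigr)^\Gamma=\HH^2(D\times A,\ms O)^\Gamma\cong\HH^2(J,\ms O)\cong k .
\end{equation}
\end{notation}

We will use the classical description of torsors on $D$. For a finite commutative $k$-group scheme $G_0$ with Cartier dual $G_0^\vee$, there is an isomorphism
\begin{equation}\label{eq:raynaud}
\HH^1(D,G_0)\cong\Hom(G_0^\vee,\Pic_D),
\end{equation}
functorial in $D$, in $G_0$, and in the algebraically closed ground field \cite[Proposition 6.2.1]{Raynaud}.

\begin{prop}\label{prop:supersingular}
Let $E$ be as in Notation \ref{not:isotrivial}, and suppose that it is defined over $k_0(t)$ for an algebraically closed subfield $k_0\subset k$. Then every locally trivial $E$-torsor $C$ with a $K^{1/q}$-point is defined over $k_1(t)$, for some algebraically closed $k_1\subset k$ of transcendence degree at most $1$ over $k_0$.
\end{prop}

\begin{proof}
The $\Gamma$-cover $D\to\P^1$ is defined over $k_0$. Put $G_0=\ker(A\to A^{(q)})$ and
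\[
H=\underline{\Hom}(G_0^\vee,\Pic_D)=\underline{\Hom}(G_0^\vee,\Pic_D[q]).
\]
Being the scheme of homomorphisms between two finite group schemes, $H$ is a group scheme of finite type over $k_0$. The group $\Gamma$ acts on it through $D$ and $A$. A tangent vector to $H_k$ at zero is a homomorphism from $G_0^\vee$ to the vector group $\Lie\Pic_D=\HH^1(D,\ms O)$. Since $\Hom(G_0^\vee,\G_a)=\Lie G_0=\Lie A$, we get
\[
\Lie H_k=\HH^1(D,\ms O)\otimes\Lie A .
\]
By \eqref{eq:pg}, the fixed subgroup scheme $H^\Gamma$ has a one-dimensional Lie algebra. Hence $\dim H^\Gamma\leq1$.

Apply Lemma \ref{lem:descent} with $U=D$ and $\ms E=D\times A$. The class $\xi_L$ lies in $\HH^1(D,G_0)\subset\HH^1(L,G)$, and it is $\Gamma$-invariant because it comes from $K$. By \eqref{eq:raynaud} it is a $k$-point of $H^\Gamma$. It is therefore defined over a field $k_1$ as in the statement, and so $[C_L]$ comes from $\HH^1(k_1(D),E)$. Taking corestrictions, we find that $|\Gamma|\cdot[C]$ comes from $\HH^1(k_1(t),E)$. The same holds for $[C]$, since $|\Gamma|$ is prime to $q$ and $q$ kills $G$, hence $[C]$.
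\end{proof}

\section{Jacobians of elliptic supersingular K3 surfaces}\label{sec:jacobian}

In this section we bound the number of parameters of the Jacobian.

\begin{lem}\label{lem:jacobian}
Let $X\to\P^1$ be an elliptic fibration without a section on a supersingular K3 surface. Then its Jacobian $J$ is supersingular and $\sigma(J)<\sigma(X)$.
\end{lem}

\begin{proof}
For $S\in\{X,J\}$, let $F$ be the fiber class and $d_S$ the positive generator of $F\cdot\NS(S)$. We have $d_J=1$. On the other hand $d:=d_X>1$, because a line bundle of degree $1$ on the generic fiber $C$ of $X$ would give a rational point. The lattice $W_S=F^\perp/\Z F$ is negative definite by the Hodge index theorem. A basis adapted to $\Z F\subset F^\perp\subset\NS(S)$ shows that
\[
\disc\NS(S)=-d_S^2\disc W_S .
\]
It thus suffices to prove that $W_X$ and $W_J$ have the same rank and discriminant.

By Tsen's theorem $\Pic^0(C)=E(K)$, so restriction to the generic fiber gives exact sequences
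\[
0\to R_S\to W_S\to E(K)\to0,
\]
where $R_S$ is spanned by the components of fibers. As $W_S$ is definite, $R_S$ is the free abelian group on these components modulo the radical of the intersection form. Since $X$ and $J$ are \'etale locally isomorphic over $\P^1$, we have $R_X\cong R_J$. In particular the ranks agree. For $x\in E(K)$, let $h_S(x)$ be the square of the lift of $x$ to $W_S\otimes\Q$ that is orthogonal to $R_S$. Then
\[
\disc W_S=\disc R_S\cdot\disc\bigl(E(K)/E(K)_{\mathrm{tors}},h_S\bigr)\big/|E(K)_{\mathrm{tors}}|^2,
\]
and it remains to see that $h_X=h_J$.

Choose a divisor $Z$ of degree $d$ on $C$. The map $C\to E$ given by $c\mapsto\ms O(dc-Z)$ is geometrically a translate of multiplication by $d$. It has degree $d^2$ and induces multiplication by $d$ on $\Pic^0$. Extend it to a morphism $\psi:\widetilde X\to J$, where $\pi:\widetilde X\to X$ is a sequence of point blowups. Let $\Delta\in\NS(J)\otimes\Q$ be a lift of $x$ orthogonal to all vertical curves. By the projection formula, $\psi^*\Delta$ is orthogonal to all vertical curves of $\widetilde X$, including the exceptional ones. Hence $\psi^*\Delta=\pi^*\Delta'$, where $\Delta'$ is a lift of $dx$ orthogonal to all vertical curves of $X$. We conclude that
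\[
d^2h_X(x)=(\Delta')^2=d^2\Delta^2=d^2h_J(x).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:aut}
Let $J$ be a generic supersingular K3 surface of Artin invariant $\sigma\geq2$. Then every automorphism $g$ of $J$ acts on $\HH^0(J,\Omega^2)$ by $\pm1$.
\end{lem}

\begin{proof}
The isometry $g^*$ of $V$ preserves $P_J$. Its fixed locus in the $\F_p$-scheme $M_V$ is closed and contains the generic point, so $g^*$ preserves every characteristic subspace. Let $\ell\subset V$ be an isotropic line. By Theorem \ref{thm:ogus}(2), $(\ell^\perp/\ell)\otimes k$ has a characteristic subspace containing no nonzero rational vector. Its preimage $P\subset V\otimes k$ is characteristic, and $P\cap V=\ell$. Hence $g^*\ell=\ell$.

Since $\dim V\geq4$, we can write $V=\langle u,v\rangle\perp V'$ with $u,v$ isotropic, $u\cdot v=1$, and $V'\neq0$. Let $g^*u=\lambda u$. The vectors $v+w-\frac12(w\cdot w)u$, for $w\in V'$, are isotropic and pair to $1$ with $u$. They are therefore eigenvectors with eigenvalue $\lambda^{-1}$. They span $V$, so $g^*$ is a scalar on $V$. Being an isometry, it is $\pm1$.

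The image $I$ of $\NS(J)\otimes k$ in $\HH^2_{\mathrm{dR}}(J/k)$ has dimension $22-\sigma$. The image of $V\otimes k$ has dimension $\sigma$ and is orthogonal to $I$, so it equals $I^\perp$. Chern classes lie in the first step of the Hodge filtration, so $\HH^0(J,\Omega^2)\subset I^\perp$. The result follows.
\end{proof}

\begin{prop}\label{prop:not generic}
Let $J\to\P^1$ be an elliptic fibration with a section on a supersingular K3 surface with $\sigma(J)\geq2$. If its generic fiber is supersingular, then $\tau(J)\leq\sigma(J)-2$.
\end{prop}

\begin{proof}
Suppose instead that $J$ is generic, and use Notation \ref{not:isotrivial}. The action of $\Gamma$ on the second factor of $D\times A$ commutes with the diagonal action. It thus induces birational, hence biregular, automorphisms of $J$. A nonzero $2$-form on $J$ pulls back to a nonzero element of $\HH^0(D,\Omega^1)\otimes\HH^0(A,\Omega^1)$, so these automorphisms act on it through a faithful character of $\Gamma$. By Lemma \ref{lem:aut}, $\Gamma\subset\{\pm1\}$.

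We have $D/\Gamma=\P^1$, so \eqref{eq:pg} forces $\Gamma=\{\pm1\}$. Its generator acts by $-1$ on both $\HH^1(D,\ms O)$ and $\Lie A$, and \eqref{eq:pg} now says that $D$ has genus $1$. Thus $J$ is the Kummer surface of the product of elliptic curves $D\times A$, and its Picard number is $18+\rank\Hom(D,A)$. As this equals $22$, the curve $D$ is isogenous to $A$, hence supersingular. Both curves, and therefore $J$, are then defined over $\overline\F_p$. This contradicts $\tau(J)=\sigma(J)-1\geq1$.
\end{proof}

\section{Very general supersingular K3 surfaces}\label{sec:very general}

In this section we combine the two counts. Very general surfaces are generic and sections are purely inseparable multisections, so Theorem \ref{thm:main} is a consequence of the following statement.

\begin{thm}\label{thm:precise}
Let $X$ be a supersingular K3 surface of Artin invariant $\sigma\neq2$. If some elliptic fibration $X\to\P^1$ has a purely inseparable multisection but no section, then $\tau(X)\leq\sigma-2$.
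\end{thm}

\begin{proof}
Let $C$, $E$, and $J$ be as in Section \ref{sec:defs}. The torsor $C$ is locally trivial and has a $K^{1/q}$-point for some power $q>1$ of $p$. By Lemma \ref{lem:jacobian}, $J$ is supersingular and $1\leq\sigma(J)\leq\sigma-1$. In particular $\sigma\geq3$ and $\tau(J)\leq\sigma-2$.

Choose a model of $J$ over an algebraically closed field $k_0\subset k$ of transcendence degree $\tau(J)$. Every line bundle on $J$ descends to this model, because the Picard scheme of a K3 surface is \'etale. The fibration is given by a complete linear system, and the zero section is the only effective divisor in its class. After changing the coordinate $t$, we may therefore assume that both are defined over $k_0$. Then $E$ is defined over $k_0(t)$.

\emph{Suppose that $E$ is ordinary.} Let $\gamma\in\Aut(k/k_0)$ act on $K$ fixing $t$. The conjugate $C^\gamma$ is again a locally trivial $E$-torsor with a $K^{1/q}$-point, and its minimal model is $X^\gamma=X\otimes_{k,\gamma}k$. By Proposition \ref{prop:ordinary}, the surfaces $X^\gamma$ fall into finitely many isomorphism classes. Under the identification $\NS(X^\gamma)=\NS(X)$, the period of $X^\gamma$ is $(1\otimes\gamma)P_X$. The periods of isomorphic surfaces differ by an element of the finite group $\mathrm O(V)$, so $P_X$ has finite orbit under $\Aut(k/k_0)$. But every $z\in k\setminus k_0$ has infinite orbit, being conjugate to $z+c$ for all $c\in k_0$. The coordinates of $P_X$ in a standard chart of the Grassmannian thus lie in $k_0$, and
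\[
\tau(X)\leq\tau(J)\leq\sigma-2 .
\]

\emph{Suppose that $E$ is supersingular.} Then $\tau(J)\leq\sigma-3$. This follows from Proposition \ref{prop:not generic} if $\sigma(J)\geq2$, and from $\tau(J)=0$ if $\sigma(J)=1$. By Proposition \ref{prop:supersingular}, $C$ is defined over $k_1(t)$, where $k_1$ is algebraically closed of transcendence degree at most $1$ over $k_0$. Its minimal model $X$ is then defined over $k_1$, and
\[
\tau(X)\leq\tau(J)+1\leq\sigma-2 .\qedhere
\]
\end{proof}

\begin{example}\label{ex:two}
Let $X$ be generic of Artin invariant $2$. Then $X$ is the Kummer surface of a supersingular abelian surface $B$ \cite[Theorem 7.10]{Ogus79}, and $B\cong(A\times A)/\alpha_p$ for a supersingular elliptic curve $A$ \cite{Oort}. The images $A_1,A_2\subset B$ of the two factors meet only at the origin, so $A_2\to B/A_1$ is purely inseparable. The strict transform of $A_2/\{\pm1\}$ is therefore a purely inseparable multisection of the elliptic fibration
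\[
X\to(B/A_1)/\{\pm1\}\cong\P^1 .
\]
The smooth fibers are isomorphic to the supersingular curve $A_1$, so by Proposition \ref{prop:not generic} there is no section. Thus Theorem \ref{thm:main} fails for $\sigma=2$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Artin} M. Artin, \emph{Supersingular K3 surfaces}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 543--567.

\bibitem{BL18} D. Bragg and M. Lieblich, \emph{Twistor spaces for supersingular K3 surfaces}, arXiv:1804.07282.

\bibitem{BL22} D. Bragg and M. Lieblich, \emph{Perfect points on curves of genus one and consequences for supersingular K3 surfaces}, Compos. Math. \textbf{158} (2022); arXiv:1904.04803.

\bibitem{EvdG} T. Ekedahl and G. van der Geer, \emph{Cycle classes on the moduli of K3 surfaces in positive characteristic}, Selecta Math. (N.S.) \textbf{21} (2015), 245--291.

\bibitem{Huy} D. Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.

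\bibitem{Jang} J. Jang, \emph{The non-symplectic index of supersingular K3 surfaces}, Taiwanese J. Math. \textbf{23} (2019); arXiv:1702.02290.

\bibitem{Keum} J. Keum, \emph{A note on elliptic K3 surfaces}, Trans. Amer. Math. Soc. \textbf{352} (2000), 2077--2086.

\bibitem{Kim} M. Kim, \emph{Purely inseparable points on curves of higher genus}, Math. Res. Lett. \textbf{4} (1997), 663--666.

\bibitem{Liedtke} C. Liedtke, \emph{Supersingular K3 surfaces are unirational}, Invent. Math. \textbf{200} (2015), 979--1014; erratum appended to arXiv:1304.5623v5.

\bibitem{Ogus79} A. Ogus, \emph{Supersingular K3 crystals}, Ast\'erisque \textbf{64} (1979), 3--86.

\bibitem{Ogus83} A. Ogus, \emph{A crystalline Torelli theorem for supersingular K3 surfaces}, in Arithmetic and geometry II, Progr. Math. \textbf{36}, Birkh\"auser, 1983, 361--394.

\bibitem{Oort} F. Oort, \emph{Which abelian surfaces are products of elliptic curves?}, Math. Ann. \textbf{214} (1975), 35--47.

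\bibitem{Raynaud} M. Raynaud, \emph{Sp\'ecialisation du foncteur de Picard}, Publ. Math. IH\'ES \textbf{38} (1970), 27--76.

\bibitem{Rossler} D. R\"ossler, \emph{On the group of purely inseparable points of an abelian variety defined over a function field of positive characteristic II}, Algebra Number Theory \textbf{14} (2020); arXiv:1702.07142.

\bibitem{Ulmer} D. Ulmer, \emph{$p$-descent in characteristic $p$}, Duke Math. J. \textbf{62} (1991), 237--265.

\bibitem{Voloch} J. F. Voloch, \emph{Explicit $p$-descent for elliptic curves in characteristic $p$}, Compositio Math. \textbf{74} (1990), 247--258.

\bibitem{Yuan} X. Yuan, \emph{Positivity of Hodge bundles of abelian varieties over some function fields}, Compos. Math. \textbf{157} (2021); arXiv:1808.03960.

\bibitem{Zou} H. Zou, \emph{Rational multisections and unirationality of supersingular K3 surfaces}, arXiv:2611.26115.

\end{thebibliography}

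\end{document}
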